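\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\plim}{\mathop{p\text{-lim}}_{g\in G}\,}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof that $\UU$-Generated Systems are Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of Parreau, Farhangi, Moreira and Zelada characterized the
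$\UU$-mixing systems by disjointness from the $\UU$-generated ones, and showed
that the latter have the multiplier property. We give a shorter proof of both
results. By allowing the auxiliary system in the multiplier property to vary, we
replace the multiple relative products and the van der Corput estimates of the
earlier proofs by a single limit of graph joinings. The same joining shows
directly that partially rigid systems are multipliers. We also show by example
that the theorem fails for the free group on two generators.
\end{abstract}

\section{Introduction}

Two measure-preserving systems are \textbf{disjoint}, in the sense of
Furstenberg \cite{Fur}, if the product measure is their only joining. Weak
mixing amounts to disjointness from compact group rotations, and mild mixing to
disjointness from rigid systems. Parreau \cite{Par} found the counterpart for
strong mixing: the image of a weak limit of powers $T^{n_j}$, $n_j\to\infty$,
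generates a factor that is disjoint from all mixing automorphisms. Farhangi,
Moreira and Zelada \cite{FMZ} placed these three facts in the following
framework.

Let $G$ be a countably infinite abelian group and $\UU$ a nonempty set of
nonprincipal ultrafilters on $G$. For a unitary representation $(\HH,U)$ of $G$
and an ultrafilter $p$, write $U^p=\plim U^g$, the limit being taken in the weak
operator topology. The representation is \textbf{generated by $\UU$} if the
spaces $\im U^p$, $p\in\UU$, span a dense subspace of $\HH$.

A system $\XX=(X,\mathscr B,\mu,(T^g)_{g\in G})$ is \textbf{$\UU$-mixing} if
$T^pf=\int f\dd\mu$ for all $f\in L^2(\mu)$ and $p\in\UU$. Equivalently,
$\plim\mu(A\cap T^{-g}B)=\mu(A)\mu(B)$ for all $A,B\in\mathscr B$ and $p\in\UU$.
The smallest factor of $\XX$ for which all the functions $T^pf$, with
$f\in L^\infty(\mu)$ and $p\in\UU$, are measurable is denoted by $\XX^\UU$. The
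system is \textbf{$\UU$-generated} if $\XX^\UU=\XX$.

\begin{theorem}[{\cite[Theorem 3]{FMZ}}]\label{thm:dichotomy}
For a system $\XX$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(L^2_0(\mu),T)$ is spectrally disjoint from every representation
generated by $\UU$.
\item $\XX$ is disjoint from every $\UU$-generated system.
\item $\XX$ is $\UU$-mixing.
\end{enumerate}
\end{theorem}

The substantial implication is (iii)$\Rightarrow$(ii). It is the case of a
one-point system $\YY$ in the next result, the \textbf{multiplier property}.

\begin{theorem}[{\cite[Theorem 10]{FMZ}}]\label{thm:multiplier}
Let $\XX$ be $\UU$-generated, let $\ZZ$ be $\UU$-mixing, and let $\YY$ be
disjoint from $\ZZ$. Then every joining of $\XX$ and $\YY$ is disjoint from
$\ZZ$.
\end{theorem}

We prove both theorems from the definitions. As in \cite{FMZ}, there are no
ergodicity assumptions.

\subsection{Letting the auxiliary system vary}

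In a joining of $\XX$, $\YY$ and $\ZZ$, it is easy to see that a function
$T^pf(x)h(y)$ is uncorrelated with $\ZZ$. The difficulty is to prove the same
with a product $T^{p_1}f_1\cdots T^{p_n}f_n$ in place of $T^pf$.

We ask only that $\YY$ and $\ZZ$ be independent in the joining at hand, and we
consider all such $\YY$ and all such joinings at once. The easy case then says
that $\YY$ can be enlarged by a copy of $\XX$, shifted along $p$, without losing
its independence from $\ZZ$. After this enlargement a term $T^pf$ can be
absorbed into $h$. Thus the easy case implies the general one, and no integral
of an $n$-fold product has to be computed.

Section \ref{sec:prelim} records three standard facts about limits along
ultrafilters. Section \ref{sec:factors} proves the implications
(i)$\Leftrightarrow$(iii) and (ii)$\Rightarrow$(iii) of Theorem
\ref{thm:dichotomy}. Section \ref{sec:multiplier} proves Theorem
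\ref{thm:multiplier}, and with it the remaining implication. Sections
\ref{sec:rigid} and \ref{sec:questions} are supplements on partial rigidity and
on noncommutative groups.

\subsection{Previous work}

For $G=\mathbb Z$ and trivial $\YY$, Parreau \cite{Par} gives two proofs. One
uses an infinite relatively independent joining and spectral measures, and the
other uses finite relatively independent joinings. The proof of Theorem
\ref{thm:multiplier} in \cite[Section 6]{FMZ} adapts the latter. For each tuple
$(p_1,\dots,p_n)$ it builds a relatively independent joining on
$X^{n+1}\times Y\times Z$, and it shows by induction, using the associated
Markov operators, that a projection of this joining is a product. A second
proof, in \cite[Section 7]{FMZ}, rests on a van der Corput lemma for iterated
ultrafilter limits. The other implications of Theorem \ref{thm:dichotomy} are
derived in \cite{FMZ} from the normality of $U^p$ and the resulting
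image--kernel decomposition. The multiplier property of Parreau's construction
was obtained earlier in notes of Lema\'nczyk and in the thesis of Tehungue
\cite{Teh}. For these two works we rely on the account in
\cite[Section 1.2]{FMZ}.

Two of our ingredients are Parreau's: the easy case above, and the idea of
trading $T^pf$ for a function of a new coordinate. If our argument is unwound
$n$ times, his joinings reappear. Also, the proofs in \cite{FMZ} use the
disjointness of $\YY$ and $\ZZ$ only through their independence, so the
statement of Theorem \ref{thm:independence} below is implicit there. What we add
is the observation that, once $\YY$ is allowed to vary, the inductive step
becomes a substitution. This removes the relative products, the second limit
computation and the van der Corput lemma. Separately, Lemma \ref{lem:restrict}
removes the need for normal operators.

\section{Preliminaries}\label{sec:prelim}

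\subsection{Systems and joinings}

A system is a measure-preserving action of $G$ on a standard probability space.
The systems $\XX,\YY,\ZZ$ have spaces $X,Y,Z$, measures $\mu,\nu,\rho$ and
actions $T,S,R$, and we write $T^gf=f\circ T^g$. A subscript $0$, as in $L^2_0$
or $L^\infty_0$, indicates functions of integral zero. A \textbf{joining} of
finitely many systems is a probability measure on the product space that has the
given marginals and is invariant under the diagonal action.

An \textbf{intertwiner} from $(\HH,U)$ to $(\HH',V)$ is a bounded operator $J$
with $JU^g=V^gJ$ for all $g$. The two representations are \textbf{spectrally
disjoint} if the only intertwiner is $0$. Taking adjoints shows that this
relation is symmetric.

\subsection{Limits along ultrafilters}

\begin{lemma}\label{lem:basic}
Let $p$ be an ultrafilter on $G$.
\begin{enumerate}[(a)]
\item Every intertwiner $J$ from $(\HH,U)$ to $(\HH',V)$ satisfies $JU^p=V^pJ$.
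\item If $\ZZ$ is $\{p\}$-mixing, $\YY$ is any system and
$\varphi\in L^2(\nu\otimes\rho)$, then $(S\times R)^p\varphi$ is a function of
$y$ alone.
\item Let $\pi$ be a factor map from a system on $(W,\lambda)$ to $\XX$. These
two systems have a joining $\lambda_p$ such that, for all
$\varphi\in L^2(\lambda)$ and $f\in L^2(\mu)$,
\begin{equation}\label{eq:limit}
\int_{W\times X}\varphi(w)f(x')\dd\lambda_p(w,x')
=\int_W\varphi(w)\,T^pf(\pi w)\dd\lambda(w).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bounded operators are weakly continuous.

(b) Testing against product functions gives
$(S\times R)^p(h\otimes k)=S^ph\otimes R^pk$, and $R^pk$ is constant. The
functions $h\otimes k$ span a dense subspace.

(c) Realize the Borel spaces $W$ and $X$ as compact metric spaces. Let
$\lambda_p$ be the weak$^*$ limit along $p$ of the images of $\lambda$ under
$w\mapsto(w,T^g\pi w)$. Its marginals are $\lambda$ and $\mu$, and
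\eqref{eq:limit} holds for continuous $\varphi$ and $f$. Both sides are bounded
by $\|\varphi\|_2\|f\|_2$, so it holds in general. Since $G$ is abelian, $T^p$
commutes with every $T^g$, and \eqref{eq:limit} then shows that $\lambda_p$ is
invariant.
\end{proof}

\section{\texorpdfstring{$\UU$}{U}-generated factors}\label{sec:factors}

The functions $T^pf$, with $f\in L^\infty(\mu)$ and $p\in\UU$, are bounded. They
form a family that is stable under complex conjugation and, since
$T^gT^pf=T^pT^gf$, under $G$. By the monotone class theorem, their finite
products therefore span a dense subspace of $L^2(\XX^\UU)$.

\begin{lemma}\label{lem:restrict}
Let $(\HH,U)$ be a unitary representation. If $\HH_1$ is a closed invariant
subspace that contains $\im U^p$, then $U^p\HH_1=\im U^p$. Moreover, $\XX^\UU$
is $\UU$-generated for every system $\XX$.
\end{lemma}

\begin{proof}
The orthogonal projection $P$ onto $\HH_1$ is an intertwiner, so
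$U^p=PU^p=U^pP$ by Lemma \ref{lem:basic}(a). For $\HH_1=L^2(\XX^\UU)$ and
$p\in\UU$ this reads $T^pf=T^p\,\mathbb E(f\mid\XX^\UU)$. Hence $\XX^\UU$ and
$(\XX^\UU)^\UU$ have the same generators.
\end{proof}

\begin{proof}[Proof of (i)$\Leftrightarrow$(iii) and (ii)$\Rightarrow$(iii) in
Theorem \ref{thm:dichotomy}]
Assume (iii). Let $(\HH,U)$ be generated by $\UU$ and let
$J:\HH\to L^2_0(\mu)$ be an intertwiner. Then $JU^p=T^pJ=0$ for all $p\in\UU$,
so $J=0$. This is (i).

Assume (i), and let $\HH_1$ be the closed span of the spaces $T^pL^2_0(\mu)$,
$p\in\UU$. It is invariant, and by Lemma \ref{lem:restrict} it is generated by
$\UU$. Its inclusion in $L^2_0(\mu)$ is an intertwiner, so $\HH_1=\{0\}$. This
is (iii).

Assume (ii). By Lemma \ref{lem:restrict}, $\XX$ is disjoint from its own factor
$\XX^\UU$. The joining on the graph of the factor map is then the product
measure, so $\XX^\UU$ is trivial. Thus each $T^pf$ is constant, and equal to its
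integral $\int f\dd\mu$. This is (iii).
\end{proof}

\section{The multiplier property}\label{sec:multiplier}

Call a joining of $\XX$, $\YY$ and $\ZZ$ \textbf{admissible} if its projection
to $Y\times Z$ is $\nu\otimes\rho$.

\begin{theorem}\label{thm:independence}
Let $\XX$ be $\UU$-generated and let $\ZZ$ be $\UU$-mixing. For every system
$\YY$, every admissible joining of $\XX$, $\YY$ and $\ZZ$ makes $(x,y)$
independent of $z$.
\end{theorem}

\begin{proof}
Let $\VV$ be the set of $F\in L^2(\mu)$ such that
\begin{equation}\label{eq:goal}
\int F(x)h(y)k(z)\dd\lambda=0
\end{equation}
for \emph{every} system $\YY$, every admissible $\lambda$, and all
$h\in L^\infty(\nu)$ and $k\in L^\infty_0(\rho)$. This is a closed subspace
containing $1$, and we must show that it is all of $L^2(\mu)$. As $\XX$ is
$\UU$-generated, it suffices to show that $\VV$ is stable under multiplication
by $T^pf$, for $p\in\UU$ and $f\in L^\infty(\mu)$.

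Let $\lambda$ be admissible. Let $\lambda_p$ be the joining from Lemma
\ref{lem:basic}(c), with $w=(x,y,z)$ and $\pi w=x$. The conditional expectation
$Jf=\mathbb E_\lambda(f(x)\mid y,z)$ is an intertwiner from $L^2(\mu)$ to
$L^2(\nu\otimes\rho)$. By Lemma \ref{lem:basic}(a) and (b),
$JT^pf=(S\times R)^pJf$ is a function of $y$ alone. So for all $f,h,k$ as above,
\begin{equation}\label{eq:enlarge}
\int f(x')h(y)k(z)\dd\lambda_p=\int T^pf(x)h(y)k(z)\dd\lambda
=\int (JT^pf)\,h\dd\nu\int k\dd\rho=0.
\end{equation}
That is, $\lambda_p$ makes $y'=(x',y)$ independent of $z$. Hence $\lambda_p$ is
an admissible joining of $\XX$, $\YY'$ and $\ZZ$, where $\YY'$ is the system on
$X\times Y$ whose measure is the law of $y'$.

Now let $F\in\VV$. Applying \eqref{eq:goal} to $\YY'$, $\lambda_p$ and the
function $h'(y')=f(x')h(y)$, we get
\[
\int F(x)\,T^pf(x)\,h(y)k(z)\dd\lambda=\int F(x)h'(y')k(z)\dd\lambda_p=0 .
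\]
Therefore $F\cdot T^pf\in\VV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiplier} and of
(iii)$\Rightarrow$(ii) in Theorem \ref{thm:dichotomy}]
Let $\eta$ be a joining of $\XX$ and $\YY$. Since $\YY$ and $\ZZ$ are disjoint,
every joining of $\eta$ with $\rho$ is admissible, and so equals
$\eta\otimes\rho$ by Theorem \ref{thm:independence}. When $\YY$ is a point, this
says that every $\UU$-mixing system is disjoint from every $\UU$-generated one.
\end{proof}

\section{Partially rigid systems}\label{sec:rigid}

For $\alpha\in(0,1]$, a system $\XX$ is \textbf{$\alpha$-rigid along $p$} if
$\plim\mu(A\cap T^gA)\ge\alpha\mu(A)$ for all $A\in\mathscr B$. In
\cite[Corollary 7(iii)]{FMZ}, which extends a result of Lema\'nczyk, such
systems are shown to be multipliers for disjointness from mixing. That proof
shows that $\XX$ is a finite extension of $\XX^{\{p\}}$, and then lifts
disjointness through nonergodic isometric extensions. The joining $\lambda_p$
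lets us skip both steps. The use of partial rigidity to dominate a joining is a
known device; see Fr\k{a}czek and Lema\'nczyk \cite{FL}.

\begin{proposition}
Let $\XX$ be $\alpha$-rigid along $p$, let $\ZZ$ be $\{p\}$-mixing, and let
$\YY$ be disjoint from $\ZZ$. Then every joining of $\XX$ and $\YY$ is disjoint
from $\ZZ$.
\end{proposition}

\begin{proof}
For $A,E\in\mathscr B$ we have
$\int_ET^p\one_A\dd\mu\ge\int_{A\cap E}T^p\one_{A\cap E}\dd\mu
\ge\alpha\mu(A\cap E)$. Hence $T^p\one_A\ge\alpha\one_A$.

Let $\lambda$ be a joining of $\XX$, $\YY$ and $\ZZ$; it is admissible. The
proof of \eqref{eq:enlarge} used no hypothesis on $\XX$, so the law of
$(x',y,z)$ under $\lambda_p$ has the form $\nu'\otimes\rho$. For measurable
rectangles, \eqref{eq:limit} gives
\[
(\nu'\otimes\rho)(A\times B\times C)
=\int T^p\one_A(x)\one_B(y)\one_C(z)\dd\lambda
\ge\alpha\,\lambda(A\times B\times C).
\]
By the monotone class theorem, $\alpha\lambda\le\nu'\otimes\rho$. So $\lambda$
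has a bounded density $D$ with respect to $\nu'\otimes\rho$, and $D$ is
invariant because both measures are. Thus $D=(T\times S\times R)^pD$, which by
Lemma \ref{lem:basic}(b) is a function of $(x,y)$ alone. Therefore
$\lambda=(D\nu')\otimes\rho$.
\end{proof}

\section{Questions and noncommutative groups}\label{sec:questions}

The definitions make sense for any countably infinite group, with $\XX^\UU$ the
smallest $G$-invariant factor for which the functions $T^pf$ are measurable.
Question 3 of \cite{FMZ} asks, in this setting, (i) whether $\XX^\UU$ is
$\UU$-generated, and (ii) whether $\UU$-generated systems are disjoint from
$\UU$-mixing ones.

The answer to (i) is yes, because the proof of Lemma \ref{lem:restrict} does not
use commutativity. The answer to (ii) is no, by the following variant of the
Ornstein--Weiss factor map \cite{OW}.

\begin{example}
Let $G$ be the free group on $a$ and $b$, let $H=\langle a\rangle$, and let $p$
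be a nonprincipal ultrafilter containing $H$. Give $X=\{-1,1\}^{G/H}$ the
uniform product measure and the action $(T^gx)(v)=x(g^{-1}v)$. The function
$x\mapsto x(H)$ is $H$-invariant, hence fixed by $T^p$, and its translates
generate $\mathscr B$. So $\XX$ is $\{p\}$-generated.

Define an equivariant map $\pi:X\to\{-1,1\}^G$ by $(\pi x)(g)=x(gH)\,x(gbH)$.
Contracting the $a$-edges of the Cayley tree of $G$ yields a tree with vertex
set $G/H$ and one edge $\{gH,gbH\}$ for each $g\in G$. For any finite nonempty
set of edges in a tree, some vertex lies on exactly one of them. Consequently
$\int\prod_{g\in E}(\pi x)(g)\dd\mu=0$ for every finite nonempty $E\subseteq G$,
which means that $\pi_*\mu$ is the uniform product measure. Thus the Bernoulli
shift on $\{-1,1\}^G$, which is strongly mixing, is a nontrivial factor of
$\XX$. In particular it is not disjoint from $\XX$.
\end{example}

The example does not address nilpotent groups, a case singled out in
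\cite[Section 8]{FMZ}.

\begin{question}
Does Theorem \ref{thm:independence} hold for countable nilpotent groups?
\end{question}

\end{document}
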